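\documentclass{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RS}{\mathcal{R}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\NA}{\mathcal{N}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\depth}{\operatorname{dp}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\rc}{\operatorname{rc}_{\RS}}
\newcommand{\Make}{\mathtt{make}}
\newcommand{\Build}{\mathtt{build}}
\newcommand{\Match}{\mathtt{match}}
\newcommand{\Step}{\mathtt{step}}
\newcommand{\Copy}{\mathtt{copy}}
\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\FP}{\mathsf{FP}}

\begin{document}

\title{Complexity Analysis without Graph Rewriting}
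\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Avanzini and Moser proved that a terminating term rewrite system with runtime
complexity $O(n^k)$ can be evaluated on a Turing machine in nondeterministic
time $O(n^{5k+2})$ and, if it is confluent, in deterministic time
$O(n^{7k+3})$. Their proof develops graph rewriting with folding and unfolding.

We give a short proof from first principles. All terms that arise are kept in
one list without repetitions, and no entry of this list is ever changed. A
rewrite step is then the inductive definition of rewriting, read as a program.
One machine settles both halves of the theorem, for arbitrary rules and full
rewriting, and both bounds improve to $O(n^{4k}\log n)$.
\end{abstract}

\section{Introduction}

Runtime complexity analysis bounds the number of steps that a term rewrite
system (TRS) can perform on a function call. Such a bound tells us something
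about computational complexity only if the steps are cheap to carry out. With
terms written out in full, they are not.

\begin{example}\label{ex:tree}
The TRS
\[
  \m{f}(x) \to \m{g}(x,\m{leaf}) \qquad
  \m{g}(\m{0},y) \to y \qquad
  \m{g}(\m{s}(x),y) \to \m{g}(x,\m{node}(y,y))
\]
has linear runtime complexity. It rewrites $\m{f}(\m{s}^n(\m{0}))$ in $n+2$
steps to a term of size $2^{n+1}-1$. This term, however, has only $n+1$
distinct subterms.
\end{example}

So results have to be represented with sharing. Granted this, does a polynomial
number of steps always amount to polynomial time? Avanzini and
Moser~\cite[Theorem~6.2]{AM} (see also~\cite{AMRTA}) showed that it does, with
no restriction on the rules or on the strategy. They simulate term rewriting by
graph rewriting and meet two obstacles. Contracting a shared redex performs
several steps at once, and a non-left-linear rule fails to match if equal
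subterms are not shared. Hence they unfold the graph above the redex and fold it
below the redex before every step. Most of their proof is devoted to these two
relations, to the adequacy of the combined relation, and to separate Turing
machines for its parts.

Both obstacles disappear if each term is stored only once and nothing stored is
ever modified. Our proof consists of the following observations.
\begin{itemize}
\item In such a store, equal terms have equal addresses. Matching therefore
  takes a constant number of look-ups. So does deciding whether a new entry is
  reducible, and the answer never has to be revised.
\item A rewrite step descends to a redex and builds the reduct on the way back.
  Its correctness is the inductive definition of the rewrite relation.
\item If $m$ bounds both the size of the initial term and the number of steps,
  all terms have depth $O(m)$. The whole derivation thus costs $O(m^2)$
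  look-ups, each of them one sweep over a tape of length $O(m^2\log m)$.
\end{itemize}
We need no graph morphisms, no rewrite relation on graphs, no folding or
unfolding, and no garbage collection between steps. No result of~\cite{AM} or
of any other paper is assumed.

The ingredients are known. Storing each term once is \emph{hash-consing}, which
goes back to Ershov~\cite{Ershov} and Goto~\cite{Goto} and is common in rewrite
engines, for instance through the ATerm library~\cite{ATerm}. Rebuilding the
path to a changed position is \emph{path copying}~\cite{ST}. The estimate that
linear depth leads to quadratic size is that of~\cite[Lemmas~5.3 and~5.4]{AM};
we apply it to everything ever stored. Closest in method are the simulations on
a maximally shared heap by Dershowitz and Falkovich~\cite{DF}, for abstract
state machines, and by Avanzini and Dal Lago~\cite{AD}, for orthogonal programs
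under call-by-value with memoisation. Graph rewriting had earlier been applied
to orthogonal systems~\cite{LM} and to innermost rewriting~\cite{AMinn}.
Schmidt-Schau\ss~\cite{SchS} obtains polynomial bounds for grammar-compressed
terms and rules by means of compressed pattern matching, and
Kraj\'{\i}\v{c}ek~\cite{Kra} counts distinct subterms along rewrite sequences
in proof complexity. What we contribute is the short proof of the unrestricted
theorem, together with the smaller exponent.

\medskip
Section~\ref{s:prelim} fixes notation and Section~\ref{s:store} introduces
stores. Section~\ref{s:adequacy} treats a single rewrite step, and
Section~\ref{s:tm} a whole derivation on a Turing machine. The theorem and its
consequence for $\FNP$ and $\FP$ are derived in Section~\ref{s:discussion}.

\section{Preliminaries}\label{s:prelim}

For basic notions of rewriting see~\cite{BN}. Throughout, $\RS$ is a fixed
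finite TRS over a finite signature $\FS$, and the constants hidden in
$O(\cdot)$ may depend on both. Each rule $l \to r$ has a non-variable left-hand
side and satisfies $\Var(r) \subseteq \Var(l)$. A \emph{label} is a function
symbol or a variable; variables have arity $0$. The rewrite relation is given
inductively: $s = g(s_1,\dots,s_a)$ rewrites to $t$, written $s \to t$, if and
only if
\begin{enumerate}
\item[(R1)] $s = l\sigma$ and $t = r\sigma$ for a rule $l \to r$ and a
  substitution $\sigma$, or
\item[(R2)] $t = g(s_1,\dots,s_j',\dots,s_a)$ for some $j$ with $s_j \to s_j'$.
\end{enumerate}
The size $|t|$ of a term is its number of symbol occurrences, and its
\emph{depth} $\depth(t)$ is the maximal length of a position in $t$. Let
$\Delta$ bound the depths of the right-hand sides of $\RS$.

Let $\DS \subseteq \FS$ be the set of defined symbols. A \emph{value} is a term
without defined symbols, and $f(v_1,\dots,v_a)$ is \emph{basic} if $f \in \DS$
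and all $v_j$ are values. For a terminating term $s$, let $\dl(s)$ be the
length of a longest derivation from $s$. The \emph{runtime complexity} of $\RS$
is $\rc(n) = \max\{\dl(s) \mid s \text{ basic and } |s| \leqslant n\}$.

As in~\cite{AM}, we use multitape Turing machines (TMs) that read and write
terms as \emph{term graphs}. A term graph $S$ is a list of records
$\langle v,g,v_1,\dots,v_a\rangle$, one for each node $v \in \{1,\dots,|S|\}$,
giving its label $g$ of arity $a$ and its successors. The graph is acyclic and
every node is reachable from the root. The node $v$ represents
$g(t_1,\dots,t_a)$, where $v_j$ represents $t_j$, and $S$ represents the term
$t$ of its root. Note that $\depth(t) < |S| \leqslant |t|$. Nodes are written in
binary, and the variables of an input $S$ are named by numbers of $O(\log|S|)$
bits. An input may have any degree of sharing, including none.

\section{Term Stores}\label{s:store}

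\begin{definition}
A \emph{store} is a list $e_1,\dots,e_N$ of pairwise distinct \emph{entries}
$e_i = g(i_1,\dots,i_a)$, where $g$ is a label of arity $a$ and
$1 \leqslant i_1,\dots,i_a < i$. The \emph{address} $i$ represents the term
$[i] = g([i_1],\dots,[i_a])$.
\end{definition}

\begin{lemma}\label{l:unique}
If $[i] = [j]$, then $i = j$.
\end{lemma}
\begin{proof}
By induction on $\max(i,j)$. The entries $e_i$ and $e_j$ have the same label,
and their corresponding arguments represent equal terms. These arguments are
equal by the induction hypothesis. So $e_i = e_j$, and hence $i = j$.
\end{proof}

We use three operations. Below, $\rho$ maps variables to addresses, and
$\sigma_\rho$ is the substitution $x \mapsto [\rho(x)]$.

\begin{definition}\label{d:ops}\leavevmode
\begin{itemize}
\item $\Match(l,i)$ walks through the term $l$ and, in parallel, through the
  entries from address $i$ downwards. It fails if a function symbol of $l$ meets
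  a different label, or if two occurrences of a variable of $l$ meet different
  addresses. Otherwise it returns the map $\rho$ that sends each variable of
  $l$ to the address it met.
\item $\Make(g,i_1,\dots,i_a)$ returns the address $i$ of the entry
  $g(i_1,\dots,i_a)$, appending this entry first if it is absent. A new entry is
  marked \emph{reducible} if some $i_j$ is so marked or if $\Match(l,i)$
  succeeds for some left-hand side $l$ of $\RS$. It is marked as a \emph{value}
  if $g \notin \DS$ and all $i_j$ are so marked.
\item $\Build(r,\rho)$ returns $\rho(r)$ if $r$ is a variable. If
  $r = g(r_1,\dots,r_a)$, it returns
  $\Make(g,\Build(r_1,\rho),\dots,\Build(r_a,\rho))$.
\end{itemize}
\end{definition}

Our stores start empty and are changed by $\Make$ alone. Thus the entries stay
distinct, and \emph{an address never changes its meaning}.

\begin{lemma}\label{l:ops}\leavevmode
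\begin{enumerate}
\item $\Make(g,i_1,\dots,i_a)$ returns an address of $g([i_1],\dots,[i_a])$, and
  $\Build(r,\rho)$ returns an address of $r\sigma_\rho$.
\item $\Match(l,i)$ succeeds if and only if $[i]$ is an instance of $l$. Its
  result $\rho$ then satisfies $l\sigma_\rho = [i]$.
\item An address $i$ is marked reducible if and only if $[i]$ is not a normal
  form. It is marked as a value if and only if $[i]$ is a value.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim on $\Make$ holds by definition, and the claim on $\Build$ follows by
induction on $r$. The term $[i]$ is an instance of $l$ exactly if it agrees with
$l$ on the function symbols of $l$ and has equal subterms wherever $l$ has equal
variables. By Lemma~\ref{l:unique}, equal subterms means equal addresses, so
this is what $\Match$ tests. The last assertion follows by induction on $i$,
using (R1), (R2) and the second assertion.
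\end{proof}

\section{Adequacy of Stores for Term Rewriting}\label{s:adequacy}

We now read (R1) and (R2) as a nondeterministic program.

\begin{definition}
Let $i$ be marked reducible and let $e_i = g(i_1,\dots,i_a)$. The procedure
$\Step(i)$ does one of the following.
\begin{enumerate}
\item[(S1)] Choose a rule $l \to r$ for which $\Match(l,i)$ succeeds, say with
  result $\rho$, and return $\Build(r,\rho)$.
\item[(S2)] Choose $j$ such that $i_j$ is marked reducible, and return
  $\Make(g,i_1,\dots,\Step(i_j),\dots,i_a)$.
\end{enumerate}
\end{definition}

\begin{example}
The rules $\m{dup}(x) \to \m{eq}(x,x)$, $\m{a} \to \m{b}$ and
$\m{eq}(x,x) \to \top$ exhibit both obstacles mentioned in the introduction
(compare~\cite[Examples~4.4 and~4.6]{AM}). The derivation
\[
  \m{dup}(\m{a}) \to \m{eq}(\m{a},\m{a}) \to \m{eq}(\m{b},\m{a})
  \to \m{eq}(\m{b},\m{b}) \to \top
\]
passes through the addresses $2,3,5,6,7$ of the store
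\[
  1\colon \m{a} \quad\; 2\colon \m{dup}(1) \quad\; 3\colon \m{eq}(1,1) \quad\;
  4\colon \m{b} \quad\; 5\colon \m{eq}(4,1) \quad\; 6\colon \m{eq}(4,4) \quad\;
  7\colon \top .
\]
The second step rewrites only one occurrence of $\m{a}$, because entry $1$ is
left as it is. In the third step $\Make$ finds $\m{b}$ already present, and so
the non-left-linear rule matches at address $6$.
\end{example}

\begin{theorem}[Adequacy]\label{t:adequacy}
Let $i$ be marked reducible. Every run of $\Step(i)$ returns an address after at
most $\depth([i])$ recursive calls. The terms represented by the possible
results are exactly the terms $t$ with $[i] \to t$.
\end{theorem}
\begin{proof}
By induction on $\depth([i])$. Some choice is available by the definition of the
mark. By Lemma~\ref{l:ops}, the choices (S1) yield exactly the reducts given by
(R1); note that $l\sigma$ determines $r\sigma$. The choices (S2) range over
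the reducible arguments, and each makes one recursive call on a term of smaller
depth. The other arguments keep their meaning. So by the induction hypothesis
these choices yield exactly the reducts given by (R2).
\end{proof}

\section{Implementing Term Rewriting on a Turing Machine}\label{s:tm}

The cost of a step is governed by the depth of the term, which grows slowly.

\begin{lemma}\label{l:depth}
If $s \to t$, then $\depth(t) \leqslant \depth(s) + \Delta$.
\end{lemma}
\begin{proof}
In case (R1), each $x\sigma$ with $x \in \Var(r)$ is a subterm of $s$. Hence
$\depth(r\sigma) \leqslant \depth(r) + \depth(s)$. Case (R2) follows by
induction.
\end{proof}

We first measure cost in \emph{accesses}. An access either searches a list for a
record with a given number or content, or writes a record at the end of a list.
For fixed terms $l$ and $r$, each operation of Definition~\ref{d:ops} takes
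$O(1)$ accesses.

Input and output are handled by one procedure. Let $v$ be a node of a term graph
$G$, or an address of another store $G$, with label $g$ and successors
$v_1,\dots,v_a$. Then $\Copy(v)$ returns
$\Make(g,\Copy(v_1),\dots,\Copy(v_a))$, evaluated from left to right. The result
is noted in an auxiliary list, and later calls $\Copy(v)$ just look it up.

\begin{lemma}\label{l:copy}
Let $v$ represent $t$. Then $\Copy(v)$ returns an address of $t$ after $O(|G|)$
accesses. If it starts with an empty store, the resulting list of entries is a
term graph for $t$ that depends on $t$ only.
\end{lemma}
\begin{proof}
As $G$ is acyclic, each node is expanded at most once, which gives the bound.
Without the auxiliary list, $\Copy(v)$ would call $\Make$ for the subterm
occurrences of $t$ in post-order and return an address of $t$. The auxiliary
list only suppresses repeated calls, which would append nothing. Thus an empty
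store receives exactly the subterms of $t$, in an order determined by $t$.
\end{proof}

We call this term graph the \emph{canonical graph} of $t$. On input a term graph
$S$, the machine $M$ runs the following program.
\begin{enumerate}
\item Copy the root of $S$ into an empty store, and let $i$ be its address.
\item While $i$ is marked reducible, set $i := \Step(i)$.
\item Copy $i$ into a second empty store, and output the entries of that store.
\end{enumerate}

\begin{theorem}\label{t:machine}
Let $S$ represent a terminating term $s$, and let $m = |S| + \dl(s)$. Every run
of $M$ on $S$ halts in time $O(m^4 \log m)$. The possible outputs are exactly
the canonical graphs of the normal forms of $s$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:adequacy} and Lemma~\ref{l:ops}, the runs of the loop trace
exactly the derivations from $s$ to a normal form. With Lemma~\ref{l:copy} this
proves the claim on the outputs.

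Next we count accesses. Phase~1 takes $O(m)$ of them, including the search for
the root, which is the only node that is not a successor. The loop is executed
at most $\dl(s) \leqslant m$ times. By Lemma~\ref{l:depth}, $[i]$ always has
depth at most $|S| + \Delta \cdot \dl(s) = O(m)$. So each iteration takes $O(m)$
accesses by Theorem~\ref{t:adequacy}, and Phase~2 takes $O(m^2)$. An access adds
at most one record. Hence the first store has $O(m^2)$ entries, and Phase~3
takes $O(m^2)$ accesses as well.

It remains to bound the time for an access. There are five lists: the input, two
stores and two auxiliary lists. Each is kept on a tape of its own and has
$O(m^2)$ records. A record consists of a label, at most two marks and a bounded
number of addresses or nodes. As no new variables arise, it has length
$O(\log m)$. An access is one sweep over the tape, in which each record is
compared with a key held on another tape. This takes time $O(m^2\log m)$.

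The rules of $\RS$ are part of the finite control, and one more tape serves as
the recursion stack of $\Step$ and $\Copy$. Every call of these procedures makes
an access, and its stack frame has length $O(\log m)$. So the bookkeeping costs
$O(\log m)$ per access. The total time is $O(m^2) \cdot O(m^2\log m)$.
\end{proof}

\section{Discussion}\label{s:discussion}

We turn to the relations computed by a TRS, in the sense
of~\cite[Definition~6.1]{AM}.

\begin{definition}
Let $\m{f} \in \DS$ be unary and let $\NA$ be a finite set of values, the
\emph{non-accepting patterns}. For values $s$ and $t$, let $R(s,t)$ hold if $t$
is a normal form of $\m{f}(s)$ and is not an instance of any pattern in $\NA$.
Any relation $R$ obtained in this way is \emph{computed by $\RS$}. If $\RS$ is
confluent, then $R$ is a partial function.
\end{definition}

A TM \emph{computes} $R$ if, given a term graph for a value $s$, the outputs of
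its accepting runs represent exactly the terms $t$ with $R(s,t)$. Time bounds
apply to all runs and are stated in terms of $n = |s|$.

\begin{theorem}\label{t:main}
Let $\RS$ be a terminating TRS with $\rc(n) = O(n^k)$ for some $k \geqslant 1$.
Every relation computed by $\RS$ is computable in nondeterministic time
$O(n^{4k}\log n)$, and hence in nondeterministic time $O(n^{5k+2})$. If $\RS$ is
confluent, every function computed by $\RS$ is computable in deterministic time
$O(n^{4k}\log n)$, and hence in deterministic time $O(n^{7k+3})$.
\end{theorem}
\begin{proof}
Add a new root labelled $\m{f}$ to the input graph and run $M$. The term
$\m{f}(s)$ is basic, so $m \leqslant n + 1 + \rc(n+1) = O(n^k)$. Before Phase~3,
reject unless $i$ is marked as a value and $\Match(p,i)$ fails for all
$p \in \NA$. This costs $O(1)$ further accesses. By Lemma~\ref{l:ops} and
Theorem~\ref{t:machine}, the machine computes $R$ in time
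$O(m^4\log m) = O(n^{4k}\log n)$.

Now let $\Step$ always take the first available choice, in some fixed order. The
resulting deterministic machine performs one of the runs above, and so it
reaches a normal form of $\m{f}(s)$ within the same time. If $\RS$ is confluent,
this is the only normal form. Hence the machine outputs the term $t$ with
$R(s,t)$ if there is one, and rejects otherwise.
\end{proof}

The \emph{function problem} of a relation $R$ asks, given $x$, for some $y$ with
$R(x,y)$. Following~\cite{AM}, it belongs to $\FNP$ if a nondeterministic TM
decides $R(x,y)$ in time polynomial in the size of $x$.\footnote{The definition
in~\cite{Papa} asks for a deterministic test. It is met if the choices made by
an accepting run are attached to the result.} It belongs to $\FP$ if, in
addition, a deterministic TM solves it in polynomial time. Here arguments are
written out in full and results are given by their canonical graphs; recall from
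Example~\ref{ex:tree} that results can be too large to write out.

\begin{corollary}
Let $\RS$ be a terminating TRS of polynomial runtime complexity that computes
$R$. Then the function problem of $R$ is in $\FNP$. If $\RS$ is confluent, it is
in $\FP$.
\end{corollary}
\begin{proof}
To decide $R(s,t)$, run the nondeterministic machine of Theorem~\ref{t:main} on
$s$. Accept if it accepts and its output coincides, symbol by symbol, with the
given canonical graph of $t$. The comparison takes time linear in the length of
the output. In the confluent case the deterministic machine solves the function
problem.
\end{proof}

The proof uses confluence only to know that $\m{f}(s)$ has a single normal form.
It also covers innermost rewriting. If (S1) is allowed only when no argument is
marked reducible, then $\Step$ performs exactly the innermost steps, and the
same bounds hold for innermost normalisation and innermost runtime complexity.

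\end{document}
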